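\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\Fc}{\overline{F}}

\title{The exponent of the threshold bias of the $H$-creation game}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the $H$-creation game, OMaker and OBreaker take turns directing edges of $K_n$, one edge per round for OMaker and up to $b$ for OBreaker. OMaker wins if the final tournament contains a fixed oriented graph $H$. The Oriented-cycle game is the case of the directed triangle. Ben-Eliezer, Krivelevich and Sudakov conjectured that the threshold bias is governed by the feedback arc sets of $H$. We determine the exponent of the threshold bias for every $H$ that contains a directed cycle. The threshold is $n^{1/m(H)-o(1)}$, where $m(H)$ is the least $2$-density of a feedback arc set of $H$, or $1$ if that is larger. This is an analogue for orientation games of the theorem of Bednarska and {\L}uczak. Below the threshold, and outside finitely many exponents of the bias, we also find the number of copies of $H$ that OMaker can force, up to a constant factor. Both results hold under the monotone and under the strict rules.
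\end{abstract}

\section{Introduction}

We study orientation games on the complete graph $K_n$. In every round of the \emph{$b$-biased} game, OMaker directs one edge that has no direction yet, and then OBreaker directs at least one and at most $b$ such edges. Play ends with a tournament. In the \emph{$H$-creation game}, OMaker wins if this tournament contains a fixed oriented graph $H$, no matter who directed the arcs of the copy. Every large tournament contains a given acyclic $H$, so we always assume that $H$ has a directed cycle.

These are the \emph{monotone rules}, and the \emph{threshold bias} $t(n,H)$ is the largest $b$ for which OMaker wins. Under the \emph{strict rules}, OBreaker has to direct exactly $b$ edges per round as long as that many remain. Following Clemens and Liebenau \cite{CL}, we let $t^+(n,H)$ be the largest bias for which OMaker wins the strict game, and $t^-(n,H)$ the largest bias up to which she wins all strict games. Then $t(n,H)\le t^-(n,H)\le t^+(n,H)$.

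Most previous work concerns the directed triangle $C_3$. This is the Oriented-cycle game of Bollob\'as and Szab\'o \cite{BS}. A simple strategy gives $t^+(n,C_3)\le n-3$, and Ben-Eliezer, Krivelevich and Sudakov \cite{BKS} proved that $t(n,C_3)\ge n/2-2$. Clemens and Liebenau \cite{CL} showed that the simple strategy is not optimal, with the bounds $t(n,C_3)\le 5n/6+1$ and, for large $n$, $t^+(n,C_3)\le 19n/20-1$. Liebenau, Saffidine and Yang \cite{LSY} lowered the first of these to $0.7841n+O(1)$.

For general $H$, even the power of $n$ has been open. In the corresponding Maker--Breaker game, where Maker has to claim a copy of a graph $F$ on her own, Bednarska and {\L}uczak \cite{BL} proved that the threshold bias has order $n^{1/m_2(F)}$. Here $F$ has at least three non-isolated vertices, and
\[
m_2(F)=\max_{A\subseteq V(F),\ |A|\ge3}\frac{e_F(A)-1}{|A|-2}
\]
is its \emph{$2$-density}, where $e_F(A)$ is the number of edges inside $A$. The triangle has threshold of order $\sqrt n$ in that game, and of order $n$ in the orientation game. So OMaker can profit a great deal from the arcs of her opponent, and the question is by how much.

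A \emph{feedback arc set} of $H$ is a set of arcs whose removal leaves $H$ acyclic. Suppose that $H$ has $h$ vertices and that its smallest feedback arc set has $s$ arcs. It is shown in \cite{BKS} that $t(n,H)=O(n^{h/s})$, and that the threshold is linear for every fixed directed cycle. The authors of \cite{BKS} conjecture that the threshold is closely related to the size of a minimum feedback arc set, and support this for graphs with small feedback arc sets. For a typical tournament $H$ their upper bound is about $n^{4/h}$, whereas OMaker can direct all of $H$ herself only up to a bias of order $n^{2/(h+1)}$.

Our main result determines the exponent for every $H$. We regard a feedback arc set as an undirected graph on $V(H)$, and set
\[
m(H)=\max\Big\{1,\ \min\{m_2(F): F\text{ is a feedback arc set of }H\}\Big\}.
\]

\begin{theorem}\label{thm:main}
Let $H$ be an oriented graph that contains a directed cycle. There is a constant $C$ such that for every $\eta>0$ and all large enough $n$,
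\[
n^{1/m(H)-\eta}\le t(n,H)\le t^-(n,H)\le t^+(n,H)\le Cn^{1/m(H)}.
\]
\end{theorem}

Thus, as far as the exponent is concerned, OMaker pays only for a sparsest feedback arc set, and OBreaker cannot avoid giving her the other arcs. In particular, the threshold is $n^{1-o(1)}$ if and only if some feedback arc set of $H$ is a forest. For typical tournaments, the exponent in the upper bound of \cite{BKS} is asymptotically correct.

\begin{corollary}\label{cor:random}
A uniformly random tournament $H$ on $h$ vertices satisfies $m(H)=h/4+O(\sqrt h\ln h)$ with probability tending to $1$ as $h\to\infty$. Hence its threshold bias has exponent $(4+o(1))/h$.
\end{corollary}

While the density of the feedback arc sets decides who wins, their size decides how many copies of $H$ appear.

\begin{theorem}\label{thm:count}
Let $H$ be as above, with $h$ vertices. Let $0<\theta<1/m(H)$, and assume that no feedback arc set of $H$ has $2$-density exactly $1/\theta$. Let $s$ be the least size of a feedback arc set $F$ with $m_2(F)<1/\theta$. Then there are $c,C>0$ such that, for large enough $n$ and $b=\lfloor n^\theta\rfloor$, OMaker can force at least $cn^hb^{-s}$ copies of $H$, and OBreaker can ensure that there are at most $Cn^hb^{-s}$. This holds under both sets of rules.
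\end{theorem}

For small $\theta$, the number $s$ is the size of a minimum feedback arc set. The two theorems therefore give a precise form to the conjecture from \cite{BKS}, and prove it.

The upper bounds combine known ideas: OBreaker follows a fixed vertex order, as in \cite{BKS}, and plays Maker--Breaker strategies from \cite{Beck,BL}. OMaker plays at random, as in \cite{BL}. The work lies in showing that this succeeds although OBreaker directs almost all edges \emph{after} seeing her moves. A union bound over the tournaments he can produce is far too weak for this. We prove instead that \emph{every} tournament containing most of a sparse random digraph has many copies of $H$ (Theorem \ref{thm:random}). The new ingredient is an amplification argument, which turns the arcs that spoil copies of $H$ into ever denser substitutes for the random digraph. The closest result we know of concerns forests. Scott, Seymour and Spirkl \cite{SSS} showed that an ordered graph excluding an induced ordered forest has a vertex of linear degree or two sets of size $n^{1-o(1)}$ with no edges between them. We do not use their theorem.

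After fixing notation, we describe both strategies in Section \ref{sec:strategies} and deduce the results above from Theorem \ref{thm:random}. Section \ref{sec:random} reduces that theorem to three lemmas, which are proved in Sections \ref{sec:moments} and \ref{sec:rich}. Section \ref{sec:concluding} contains open problems.

\subsection{General notation and terminology}

Let $V=[n]$. A \emph{digraph} is any subset of $V^2$, and its elements are \emph{arcs}. During a game, an arc $(u,v)$ is \emph{available} if $u\ne v$ and the edge $uv$ has no direction yet. The random digraph $D(n,p)$ contains each of the $n^2$ elements of $V^2$ independently with probability $p$. A \emph{copy} of $H$ in a tournament $T$ is an injection $V(H)\to V$ that maps arcs to arcs.

A \emph{weight} is a function $\nu:V^2\to[0,\infty)$. For a digraph $S$ we write $\one_S$ for its indicator function, and put
\[
\nu(S)=n^{-2}\sum_{z\in S}\nu(z).
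\]
For $x\in V^h$ and a pair $f=(i,j)$ of indices, let $x_f=(x_i,x_j)$. We also treat $f$ as the set $\{i,j\}$. An \emph{$\ell$-chain} of a digraph $S$ is a tuple $(x_1,\dots,x_\ell)$ with $(x_i,x_j)\in S$ for all $i<j$. If $S$ has no loops, then the vertices of a chain are distinct.

Throughout, $H$ is fixed and has $h$ vertices, and $n$ is large enough in terms of all constants.

\section{The $H$-creation game -- the two strategies}\label{sec:strategies}

\subsection{OBreaker's strategy}

OBreaker reduces the game to several Maker--Breaker games. In the $(1:q)$ Maker--Breaker game on $K_n$, Maker claims one free edge per round and Breaker then claims $q$. For a feedback arc set $F$ of $H$, let $N_F$ be the number of injections $V(H)\to V$ that map every arc of $F$ to an edge of Maker.

\begin{lemma}\label{lem:MB}
For every feedback arc set $F$ of $H$ the following hold.
\begin{enumerate}[$(i)$]
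\item If $m_2(F)>1$, then there is a constant $C_F$ such that Breaker can keep $N_F=0$ whenever $q\ge C_Fn^{1/m_2(F)}$.
\item If $1\le q\le n$, then Breaker can keep $N_F\le 2n^hq^{-|F|}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part $(i)$ is Breaker's half of the theorem of Bednarska and {\L}uczak \cite{BL}. For $(ii)$ we use Beck's potential \cite{Beck}. An injection has value $0$ if Breaker owns an edge in the image of $F$. Otherwise it has value $(q+1)^{-u}$, where $u$ is the number of free edges in this image. The value of a free edge is the total value of the injections whose image of $F$ contains it. Breaker always claims a free edge of largest value.

Claiming an edge of value $w$ lowers the total value of all injections by $w$ if Breaker does so, and raises it by $qw$ if Maker does so. Values do not rise during Breaker's move, so each of his $q$ edges is worth at least as much as Maker's next edge. Hence the total never exceeds its value after Maker's first move, which is at most
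\[
n^h(q+1)^{-|F|}+2|F|n^{h-2}(q+1)^{1-|F|}\le 2n^hq^{-|F|}.
\]
Each injection counted by $N_F$ has value $1$.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorems \ref{thm:main} and \ref{thm:count}]
OBreaker directs each of his edges from its smaller to its larger end. Consider a copy $\varphi$ of $H$ in the final tournament. The arcs $(u,v)$ of $H$ with $\varphi(u)>\varphi(v)$ form a feedback arc set, and their images were all directed by OMaker. If we regard her edges as Maker's, the number of copies of $H$ is therefore at most $\sum_FN_F$.

Let $w$ be the number of feedback arc sets of $H$, and let $q=\lfloor b/w\rfloor$. For each feedback arc set, OBreaker simulates a separate $(1:q)$ game, in which Maker claims the edges that OMaker directs. He directs the edges requested by the $w$ strategies of Breaker, skipping those he has directed already. If the rules demand further edges, he chooses them arbitrarily. Each simulation is a legal play, so Lemma \ref{lem:MB} applies to all $F$ at once.

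Consider Theorem \ref{thm:main}. If $m(H)>1$, then part $(i)$ gives $N_F=0$ for all $F$ once $b\ge Cn^{1/m(H)}$. If $m(H)=1$, we use instead that $t^+(n,C_3)\le n-3$ \cite{BS,CL}, since a tournament without a directed triangle is acyclic.

In Theorem \ref{thm:count} we have $\theta<1$. If $m_2(F)>1/\theta$, then part $(i)$ gives $N_F=0$. Every other $F$ has $m_2(F)<1/\theta$ and hence $|F|\ge s$, so part $(ii)$ gives $N_F=O(n^hb^{-s})$.
\end{proof}

\subsection{OMaker's strategy}

OMaker's strategy rests on the following theorem, in which no game appears. It is important that $\gamma$ does not depend on $a$.

\begin{theorem}\label{thm:random}
Let $F$ be a feedback arc set of $H$, let $\mu=\max\{1,m_2(F)\}$, and let $0<\theta<1/\mu$. There is $\gamma\in(0,1)$ such that for all $a,\zeta\in(0,1)$ there is $c>0$ with the following property. Let $n$ be large enough and $p=an^{-\theta}$. Then, with probability at least $1-\zeta$, every tournament on $V$ that contains all but at most $\gamma pn^2$ arcs of $D(n,p)$ has at least $cn^{h-\theta|F|}$ copies of $H$.
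\end{theorem}

\begin{proof}[Proof of the lower bounds in Theorems \ref{thm:main} and \ref{thm:count}]
Let $F$, $\theta$ and $\gamma$ be as in Theorem \ref{thm:random}, and apply it with $a=\gamma/300$ and $\zeta=1/4$. We show that OMaker can force $cn^{h-\theta|F|}$ copies of $H$ whenever $b\le n^\theta$. This gives Theorem \ref{thm:count} for a suitable $F$ of size $s$. It gives Theorem \ref{thm:main} for an $F$ of least $2$-density and $\theta$ close to $1/m(H)$.

Fix a deterministic strategy of OBreaker. Let $z_1,z_2,\dots$ be a uniformly random ordering of $V^2$, and let $X$ be an independent binomial variable with parameters $n^2$ and $p$. Then $G=\{z_1,\dots,z_X\}$ is distributed as $D(n,p)$. Put $M=\lceil2pn^2\rceil$. In round $i\le M$, OMaker directs $z_i$ if it is available. Otherwise we call the round a \emph{failure}, and she directs the first available arc in some fixed order. After round $M$ she plays arbitrarily.

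At most $(b+1)M\le5an^2$ edges are directed in the first $M$ rounds, so the game does last that long. Given the previous rounds, $z_i$ is uniform in a set of at least $n^2/2$ arcs, of which at most $n+10an^2\le11an^2$ are not available. The expected number of failures is thus at most $22aM\le66apn^2$. By Markov's inequality, there are more than $\gamma pn^2$ failures with probability less than $1/4$. Moreover, $X\le M$ with probability $1-o(1)$.

Hence, with positive probability, $G$ has the property in Theorem \ref{thm:random} and the final tournament contains all but at most $\gamma pn^2$ arcs of $G$. So no strategy of OBreaker always keeps the number of copies below $cn^{h-\theta|F|}$. The game is finite and has perfect information, so OMaker has a strategy that reaches this number.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:random}]
Every feedback arc set contains the set of backward arcs of some ordering of $V(H)$, so it suffices to consider these sets. For a fixed ordering and $A\subseteq V(H)$, the number of backward arcs inside $A$ is binomial with parameters $\binom{|A|}2$ and $1/2$. By Hoeffding's inequality, it differs from its mean by more than $h^{3/2}\ln h$ with probability at most $2e^{-4h\ln^2h}$. There are only $h!\,2^h$ choices, so with probability $1-o(1)$ no such deviation occurs. Then, in the definition of the $2$-density, the set $A=V(H)$ contributes $h/4+O(\sqrt h\ln h)$, and no set with $|A|>h/4$ contributes more than $h/4+O(\sqrt h\ln h)$. A set with $|A|\le h/4$ contributes at most $(|A|+1)/2$.
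\end{proof}

\section{Tournaments that contain a random digraph}\label{sec:random}

We fix $F$, $\mu$ and $\theta$ as in Theorem \ref{thm:random} for the rest of the proof. Label the vertices of $H$ by $1,\dots,h$ so that every arc outside $F$ goes from a larger to a smaller label. Removing arcs from $F$ only strengthens the conclusion, so we may assume that $F=\{f_1,\dots,f_r\}$ is exactly the set of arcs $(i,j)$ of $H$ with $i<j$. Let $\Fc$ consist of all other pairs $(i,j)$ with $1\le i<j\le h$. We call its elements \emph{chords}. Since $H$ is oriented and has a directed cycle, both $F$ and $\Fc$ are non-empty. By the choice of $\mu$,
\begin{equation}\label{eq:sparse}
e_F(A)\le1+\mu(|A|-2)\qquad\text{for all }A\subseteq[h]\text{ with }|A|\ge2.
\end{equation}

\begin{observation}\label{obs:chord}
Let $T$ be a tournament, and let $x\in V^h$ have distinct entries. If $x_f\in T$ for all $f\in F$, then either $x_g\in T$ for some chord $g$, or $x$ is a copy of $H$ in $T$.
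\end{observation}

Let us explain the idea before giving the definitions. Think of a tournament $T$ that has no copy of $H$ and in which very few arcs are increasing. The increasing random arcs form many copies of $F$. By Observation \ref{obs:chord}, each of these copies has a chord that is increasing in $T$. This is no contradiction yet, because there may be far fewer than $n^2$ such chords. However, as $\theta<1/\mu$, the chords are spread over polynomially more pairs than the random arcs. They should again form many copies of $F$, whose chords are spread more widely still. After a bounded number of steps, a positive proportion of all pairs should be increasing in $T$, and this is a contradiction.

The difficulty is that $T$ chooses which chord of each copy to use, so the later digraphs are not random. We deal with this in two ways. We record all possible chords in weights that do not depend on $T$. We then run the argument backwards, passing at each step to a digraph that comes from a small family and meets $T$ in little weight.

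\subsection{Chord weights and rich digraphs}

Set
\[
\kappa=1-\mu\theta>0,\qquad L=\lceil\theta/\kappa\rceil,\qquad p_0=p/r^L,\qquad \tau=n^{-1/\mu}\ln n.
\]
A \emph{word} is a sequence $\sigma$ of at most $L$ elements of $[r]$, and its \emph{height} is $L$ minus its length. The empty word $\emptyset$ has height $L$. For the $r^L$ words $\sigma$ of height $0$, let $G_\sigma$ be independent copies of $D(n,p_0)$. Their union contains each arc with probability at most $p$, so we may assume that they are all contained in $D(n,p)$.

\begin{definition}\label{def:weights}
The \emph{chord weights} $\nu_\sigma$ are defined as follows. If $\sigma$ has height $0$, then $\nu_\sigma=\one_{G_\sigma}/p_0$. Otherwise,
\[
\nu_\sigma(z)=\frac1{|\Fc|}\sum_{g\in\Fc}\ n^{-(h-2)}\sum_{x\in V^h:\ x_g=z}\ \prod_{i=1}^r\nu_{\sigma i}(x_{f_i}).
\]
\end{definition}

The weights $\nu_{\sigma1},\dots,\nu_{\sigma r}$ depend on disjoint sets of random digraphs, so they are independent. We will need that they can be replaced by sparse random samples. The following quantity bounds the variance that this causes.

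\begin{definition}\label{def:smooth}
Let $\nu_1,\dots,\nu_r$ be weights. For $j\in[r]$, let $\Delta_j$ be the average of
\begin{equation}\label{eq:cov}
\prod_{i>j}\Big(\nu_i(x_{f_i})\nu_i(y_{f_i})+\tau^{-1}\nu_i(x_{f_i})\one[x_{f_i}=y_{f_i}]\Big)-\prod_{i>j}\nu_i(x_{f_i})\nu_i(y_{f_i})
\end{equation}
over all $x,y\in V^h$ with $x_{f_j}=y_{f_j}$. We call $(\nu_1,\dots,\nu_r)$ \emph{$\beta$-smooth} if $\Delta_j\le\beta^2$ for all $j$.
\end{definition}

Expanding the first product shows that \eqref{eq:cov} is non-negative and increasing in each $\nu_i$. Our first lemma collects the properties of the chord weights. Property $(W2)$ expresses that the last weight is spread over a positive proportion of all pairs.

\begin{lemma}[Moments]\label{lem:moments}
For all $a,\zeta\in(0,1)$ there is $K$ such that for every $\beta>0$ and large enough $n$, the following hold with probability at least $1-\zeta/2$.
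\begin{enumerate}
\item[$(W1)$] $\nu_\sigma(V^2)\le K$ for every word $\sigma$.
\item[$(W2)$] $n^{-2}\sum_{z\in V^2}\nu_\emptyset(z)^2\le K$.
\item[$(W3)$] $n^{-h}\sum_{x\in V^h}\prod_{i=1}^r\nu_{\sigma i}(x_{f_i})^2\le Kn^{\theta r}$ for every $\sigma$ of positive height.
\item[$(W4)$] $(\nu_{\sigma1},\dots,\nu_{\sigma r})$ is $\beta$-smooth for every $\sigma$ of positive height.
\end{enumerate}
\end{lemma}

In the sketch above, the increasing pairs formed a digraph with many chains and few arcs of $T$. For a general tournament we use the following substitute.

\begin{definition}
A digraph is \emph{$(R,\xi)$-rich} if it has no loops and has at least $\xi n^R$ $R$-chains.
\end{definition}

\begin{lemma}[Start]\label{lem:start}
For every $R\ge2$ there is $\xi>0$ such that for every $\eps>0$ there is $Q$ with the following property. For large enough $n$ there is a family $\cS$ of at most $Q^n$ digraphs, all $(R,\xi)$-rich, such that every tournament $T$ on $V$ with at most $n^{h-\theta}$ copies of $H$ satisfies $|S\cap T|\le\eps n^2$ for some $S\in\cS$.
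\end{lemma}

For a digraph $S$ and weights $\phi_1,\dots,\phi_r$, we count weighted copies of $F$ on the chains of $S$ by
\[
\Lambda_S(\phi_1,\dots,\phi_r)=n^{-h}\sum_{x\text{ an $h$-chain of }S}\ \prod_{i=1}^r\phi_i(x_{f_i}).
\]
The last lemma says that if this count is small, then one of the weights almost avoids a rich digraph from a short list.

\begin{lemma}[Descent]\label{lem:descent}
For every $R\ge h$ there is $R'\ge R$, and for every $\xi'>0$ there is then $\xi>0$, such that for all $\delta\in(0,1)$ and $K>0$ there is $\beta\in(0,1)$ with the following property. For large enough $n$ and every $(R',\xi')$-rich digraph $S$, there is a family $\cD(S)$ of at most $\exp(n^{2-1/\mu}\ln^3n)$ digraphs, all $(R,\xi)$-rich, for which the following holds.

Let $(\nu_1,\dots,\nu_r)$ be $\beta$-smooth, and let $0\le\phi_i\le\nu_i$ and $\nu_i(V^2)\le K$ for all $i$. If $\Lambda_S(\phi_1,\dots,\phi_r)\le\beta$, then $\phi_i(S')\le\delta$ for some $i\in[r]$ and some $S'\in\cD(S)$.
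\end{lemma}

Lemma \ref{lem:moments} is proved in Section \ref{sec:moments}, and the other two lemmas in Section \ref{sec:rich}.

\subsection{Proof of Theorem \ref{thm:random}}

We first choose the constants. Let $R_0=h$, and for $0\le t<L$ let $R_{t+1}$ be the number $R'$ that Lemma \ref{lem:descent} gives for $R_t$. Let $\xi_L$ be given by Lemma \ref{lem:start} for $R_L$. For $t=L-1,\dots,0$, let $\xi_t$ be the number $\xi$ that Lemma \ref{lem:descent} gives for $R_t$ and $\xi'=\xi_{t+1}$. We may assume that $\xi_0\le1$, and we set
\[
\gamma=\frac{\xi_0}{8r^L}.
\]
None of these numbers depends on $a$ or $\zeta$.

Given $a$ and $\zeta$, take $K$ from Lemma \ref{lem:moments}. Let $\delta_0=\xi_0/4$. For $t=0,\dots,L-1$, let $\beta_t$ be given by Lemma \ref{lem:descent} for $R_t$, $\xi_{t+1}$, $\delta_t$ and $K$, and put $\delta_{t+1}=\beta_t/(2h^2)$. Finally, let
\[
\beta=\min_t\beta_t,\qquad \eps=\delta_L^2/K,\qquad c=\min\{1,\ \beta^2/(4K)\}.
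\]

Let $\cS_L$ be the family from Lemma \ref{lem:start} for $R_L$ and $\eps$. For $t=L-1,\dots,0$, let $\cS_t=\bigcup_{S\in\cS_{t+1}}\cD(S)$, with the parameters just chosen. All members of $\cS_t$ are $(R_t,\xi_t)$-rich, and these families do not depend on the random digraphs. Since $\mu\ge1$ and $\theta<1/\mu$,
\[
\ln|\cS_0|=O\big(n+n^{2-1/\mu}\ln^3n\big)=o(p_0n^2).
\]
Every $S\in\cS_0$ has at least $\xi_0n^2$ arcs. By Chernoff's bound, $|G_\sigma\cap S|<\xi_0p_0n^2/2$ has probability at most $\exp(-\xi_0p_0n^2/8)$. So with probability $1-o(1)$,
\begin{equation}\label{eq:hit}
|G_\sigma\cap S|\ge\xi_0p_0n^2/2\qquad\text{for all }S\in\cS_0\text{ and all }\sigma\text{ of height }0.
\end{equation}
With probability at least $1-\zeta$, both \eqref{eq:hit} and $(W1)$--$(W4)$ hold. Fix such an outcome, and let $T$ be any tournament with fewer than $cn^{h-\theta r}$ copies of $H$. We must show that $T$ misses more than $\gamma pn^2$ arcs of $D(n,p)$.

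We claim that for each $t=L,L-1,\dots,0$ there are a word $\sigma$ of height $t$ and a digraph $S\in\cS_t$ such that
\begin{equation}\label{eq:claim}
\nu_\sigma(S\cap T)\le\delta_t.
\end{equation}
For $t=L$, Lemma \ref{lem:start} gives $S\in\cS_L$ with $|S\cap T|\le\eps n^2$. By $(W2)$ and the Cauchy--Schwarz inequality, $\nu_\emptyset(S\cap T)\le\sqrt{K\eps}=\delta_L$.

Now suppose that $\sigma$ and $S$ satisfy \eqref{eq:claim} for $t+1$, and put $\phi_i=\nu_{\sigma i}\one_T$. Consider an $h$-chain $x$ of $S$ that contributes to $\Lambda_S(\phi_1,\dots,\phi_r)$. By Observation \ref{obs:chord}, either $x_g\in S\cap T$ for some chord $g$, or $x$ is a copy of $H$ in $T$. By Definition \ref{def:weights}, the chains of the first kind contribute at most
\[
|\Fc|\,\nu_\sigma(S\cap T)\le h^2\delta_{t+1}=\beta_t/2.
\]
By $(W3)$ and the Cauchy--Schwarz inequality, the chains of the second kind contribute at most
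\[
\big(cn^{-\theta r}\big)^{1/2}\big(Kn^{\theta r}\big)^{1/2}\le\beta_t/2.
\]
Thus $\Lambda_S(\phi_1,\dots,\phi_r)\le\beta_t$. By $(W1)$ and $(W4)$ we may apply Lemma \ref{lem:descent}. It gives $i\in[r]$ and $S'\in\cD(S)\subseteq\cS_t$ with $\nu_{\sigma i}(S'\cap T)=\phi_i(S')\le\delta_t$. This proves the claim.

For $t=0$, inequality \eqref{eq:claim} says that $|G_\sigma\cap S\cap T|\le\xi_0p_0n^2/4$. Together with \eqref{eq:hit}, this yields
\[
|G_\sigma\setminus T|\ge\xi_0p_0n^2/4=2\gamma pn^2.
\]
As $G_\sigma\subseteq D(n,p)$, the proof is complete.\qed

\section{Chord weights -- moment estimates}\label{sec:moments}

The next lemma makes precise that the weights spread out at each step. Let
\[
\theta_t=\max\{0,\theta-t\kappa\},\qquad C_0=r^L/a,\qquad C_{t+1}=2^hC_t^r.
\]
Note that $\theta_L=0$ and $1\le C_0\le\dots\le C_L$. For $x,y\in V^h$, write $A(x,y)=\{\ell\in[h]:x_\ell=y_\ell\}$. Then $x_f=y_f$ if and only if $f\subseteq A(x,y)$.

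\begin{lemma}\label{lem:correlation}
Let $\sigma$ be a word of height $t$, and let $z,z'\in V^2$. Then $\E\,\nu_\sigma(z)=1$, and
\[
\E\big[\nu_\sigma(z)\nu_\sigma(z')\big]\le
\begin{cases}
C_t&\text{if }z\ne z',\\
C_tn^{\theta_t}&\text{if }z=z'.
\end{cases}
\]
\end{lemma}

\begin{proof}
We use induction on the height. The case $t=0$ holds because $1/p_0=C_0n^\theta$. Let $\sigma$ have height $t+1$. The independence of $\nu_{\sigma1},\dots,\nu_{\sigma r}$ gives $\E\,\nu_\sigma(z)=1$. It also shows that $\E[\nu_\sigma(z)\nu_\sigma(z')]$ is the average of
\[
\prod_{i=1}^r\E\big[\nu_{\sigma i}(x_{f_i})\nu_{\sigma i}(y_{f_i})\big]\le C_t^r\,n^{\theta_te_F(A(x,y))}
\]
over all chords $g,g'$ and all $x,y\in V^h$ with $x_g=z$ and $y_{g'}=z'$.

Fix $g$ and $g'$, and choose $x$ and $y$ uniformly subject to these conditions. The events $x_\ell=y_\ell$ for $\ell\notin g\cap g'$ are independent and have probability $1/n$ each. So a set $A$ that can occur as $A(x,y)$ contributes at most $C_t^rn^{\omega(A)}$ to the average, where
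\[
\omega(A)=\theta_te_F(A)-|A\setminus(g\cap g')|.
\]
There are at most $2^h$ such sets. It therefore suffices to show that $\omega(A)\le0$ if $z\ne z'$, and that $\omega(A)\le\theta_{t+1}$ in any case. This is clear for $|A|\le1$, so let $|A|\ge2$.

{\bf Case 1: $|A\cap g\cap g'|\le1$.} By \eqref{eq:sparse} and since $\mu\ge1$, we have $e_F(A)\le\mu(|A|-1)$. As $\mu\theta_t<1$, it follows that $\omega(A)\le0$.

{\bf Case 2: $g=g'\subseteq A$.} This can only occur if $z=z'$. If $A=g$, then $e_F(A)=0$ because $g$ is a chord, and so $\omega(A)=0$. If $|A|\ge3$, then \eqref{eq:sparse} gives
\[
\omega(A)\le\theta_t-(1-\mu\theta_t)(|A|-2)\le\theta_t-\kappa\le\theta_{t+1}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:moments}]
By Lemma \ref{lem:correlation} and independence, the left-hand sides in $(W1)$, $(W2)$ and $(W3)$ have expectation at most $1$, $C_L$ and $C_L^rn^{\theta r}$, respectively. The number of words is bounded. So by Markov's inequality there is $K$ for which $(W1)$--$(W3)$ hold with probability at least $1-\zeta/4$.

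For $(W4)$, fix $\sigma$ and $j$, and let $\nu_i=\nu_{\sigma i}$. Choose $x,y\in V^h$ uniformly subject to $x_{f_j}=y_{f_j}$. For each $A\supseteq f_j$, the event $A(x,y)=A$ has probability at most $n^{-(|A|-2)}$. If $A=f_j$, then \eqref{eq:cov} vanishes. Otherwise, at most $e_F(A)-1\le\mu(|A|-2)$ indices $i>j$ satisfy $f_i\subseteq A$. For each of them, the corresponding factor of the first product in \eqref{eq:cov} has expectation at most $C_Ln^\theta+\tau^{-1}\le2\tau^{-1}$. Every other factor has expectation at most $C_L$. The factors are independent, and $n\tau^\mu\ge\ln n$. Hence
\[
\E\,\Delta_j\le(2C_L)^r\sum_{A\supsetneq f_j}(n\tau^\mu)^{-(|A|-2)}\le\frac{2^h(2C_L)^r}{\ln n}.
\]
By Markov's inequality, $(W4)$ holds with probability $1-o(1)$.
\end{proof}

\section{Rich digraphs -- start and descent}\label{sec:rich}

The proof of Lemma \ref{lem:start} combines regularity with Ramsey's theorem, in the manner of R\"odl \cite{Rodl}. For disjoint sets $X,Y$ in a tournament $T$, let $d(X,Y)=|T\cap(X\times Y)|/(|X||Y|)$. The pair $(X,Y)$ is \emph{$\rho$-regular} if $|d(X',Y')-d(X,Y)|\le\rho$ for all $X'\subseteq X$ and $Y'\subseteq Y$ with $|X'|\ge\rho|X|$ and $|Y'|\ge\rho|Y|$. We use Szemer\'edi's regularity lemma in its directed form \cite{AS}. For every $\rho>0$ there is $M_0$ such that every large tournament has a partition into $M$ parts whose sizes differ by at most one, where $1/\rho\le M\le M_0$ and all but at most $\rho M^2$ pairs of parts are $\rho$-regular.

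\begin{proof}[Proof of Lemma \ref{lem:start}]
Choose $N$ such that every red--blue colouring of the edges of $K_N$ has a red $K_h$ or a blue $K_{2^R}$, and let $\xi=1/(2N^R)$. We may assume that $\eps<1/2$. Let $\rho$ be small enough in terms of $\eps$, $h$ and $N$, and take $M_0$ as above. Let $\cS$ consist of all $(R,\xi)$-rich digraphs that are unions of sets $V_i\times V_j$ for some partition of $V$ into at most $M_0$ parts. Then $|\cS|\le M_0^n2^{M_0^2}\le Q^n$ for a suitable $Q$.

Let $T$ have at most $n^{h-\theta}$ copies of $H$, and let $V_1,\dots,V_M$ be a partition given by the regularity lemma. Let $S$ be the union of the sets $V_i\times V_j$ over all regular pairs with $d(V_i,V_j)<\eps$. Then $S$ has no loops, and $|S\cap T|\le\eps n^2$. It remains to count the $R$-chains of $S$.

Colour a regular pair red if its density is at least $\eps$ in both directions, and blue otherwise. No $h$ parts are pairwise red. Indeed, the usual counting lemma, applied between each two of these parts to the arcs in the direction prescribed by $H$, would give $\Omega(n^h)$ copies of $H$.

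Since $\rho$ is small, at least half of the tuples in $V^N$ have their entries in distinct parts that are pairwise regular. Each such tuple has $2^R$ entries whose parts are pairwise blue. On these entries $S$ is a tournament, so it contains a transitive tournament on $R$ vertices, that is, an $R$-chain. A given $R$-chain arises from at most $N^Rn^{N-R}$ tuples. Thus $S$ has at least $\xi n^R$ $R$-chains, and $S\in\cS$.
\end{proof}

For Lemma \ref{lem:descent} we first prove a weighted statement in the spirit of the container theorems of Balogh, Morris and Samotij \cite{BMS} and of Saxton and Thomason \cite{ST}. Smoothness allows a short direct proof, in which we replace the weights by digraphs one at a time. The use of convolutions and sparse random samples for this purpose follows ideas of Conlon and Gowers \cite{CG}.

\begin{lemma}\label{lem:containers}
For all $\alpha,\delta\in(0,1)$ and $K>0$ there is $\beta\in(0,1)$ such that for large enough $n$ and every digraph $S$, there is a family of $\exp(O(\tau n^2\ln n))$ tuples $(B_1,\dots,B_r)$ of digraphs with the following properties. The implied constant depends only on $r$ and $K$.
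\begin{enumerate}[$(i)$]
\item Every tuple in the family satisfies $\Lambda_S(\one_{B_1},\dots,\one_{B_r})\le\alpha$.
\item Let $(\nu_1,\dots,\nu_r)$ be $\beta$-smooth, and let $0\le\phi_i\le\nu_i$ and $\nu_i(V^2)\le K$ for all $i$. If $\Lambda_S(\phi_1,\dots,\phi_r)\le\beta$, then some tuple in the family satisfies $\phi_i(V^2\setminus B_i)\le\delta$ for all $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\lambda_r=\alpha$, let $\lambda_{j-1}=\delta\lambda_j/8$ for $j=r,\dots,1$, and put $\beta=\lambda_0$. Given weights as in $(ii)$, we construct $B_1,\dots,B_r$ in turn so that $\phi_j(V^2\setminus B_j)\le\delta$ and
\begin{equation}\label{eq:step}
\Lambda_S(\one_{B_1},\dots,\one_{B_j},\phi_{j+1},\dots,\phi_r)\le\lambda_j.
\end{equation}
For $j=0$, inequality \eqref{eq:step} holds by assumption. Suppose that $B_1,\dots,B_{j-1}$ have been found, and define
\[
\Phi(z)=n^{-(h-2)}\sum_{x}\ \prod_{i<j}\one_{B_i}(x_{f_i})\prod_{i>j}\phi_i(x_{f_i}),
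\]
where the sum is over all $h$-chains $x$ of $S$ with $x_{f_j}=z$. Then \eqref{eq:step} for $j-1$ says that $n^{-2}\sum_z\phi_j(z)\Phi(z)\le\lambda_{j-1}$, and \eqref{eq:step} for $j$ asks for $\Phi(B_j)\le\lambda_j$.

For $i>j$ and $z\in V^2$, let $P_i(z)$ be independent Poisson variables with means $\tau\phi_i(z)$, and put $\hat\phi_i=P_i/\tau$. Define $\hat\Phi$ in the same way as $\Phi$, with $\hat\phi_i$ in place of $\phi_i$, and set
\[
B_j=\{z\in V^2:\hat\Phi(z)\le\lambda_j/2\}.
\]
We show that each of three events has probability at least $3/4$.

First, $\E\,\hat\Phi(z)=\Phi(z)$ for all $z$, and so
\[
\E\,\phi_j(V^2\setminus B_j)\le\frac2{\lambda_j}\,n^{-2}\sum_z\phi_j(z)\Phi(z)\le\frac{2\lambda_{j-1}}{\lambda_j}=\frac\delta4.
\]
Hence $\phi_j(V^2\setminus B_j)\le\delta$ with probability at least $3/4$.

Second, we have
\[
\E\big[\hat\phi_i(z)\hat\phi_i(z')\big]=\phi_i(z)\phi_i(z')+\tau^{-1}\phi_i(z)\one[z=z'].
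\]
So the covariance of $\prod_{i>j}\hat\phi_i(x_{f_i})$ and $\prod_{i>j}\hat\phi_i(y_{f_i})$ equals \eqref{eq:cov} with $\phi_i$ in place of $\nu_i$. It is non-negative and at most \eqref{eq:cov} itself. Dropping the indicators and the condition that $x$ and $y$ are chains, we obtain
\[
n^{-2}\sum_z\operatorname{Var}\hat\Phi(z)\le\Delta_j\le\beta^2.
\]
By the Cauchy--Schwarz inequality, $n^{-2}\sum_z|\hat\Phi(z)-\Phi(z)|$ has expectation at most $\beta\le\lambda_j/8$. With probability at least $3/4$ it is therefore at most $\lambda_j/2$, and then
\[
\Phi(B_j)\le\hat\Phi(B_j)+\lambda_j/2\le\lambda_j.
\]

Third, $\sum_{i>j}\sum_zP_i(z)$ has expectation at most $rK\tau n^2$, so it is at most $4rK\tau n^2$ with probability at least $3/4$.

Fix an outcome in which all three events occur. This completes step $j$. The digraph $B_j$ is determined by $S$, by $B_1,\dots,B_{j-1}$ and by the numbers $P_i(z)$. These numbers describe a multiset of at most $4rK\tau n^2$ elements of $[r]\times V^2$. Consequently, as the weights range over all choices allowed in $(ii)$, at most $(rn^2+1)^{4r^2K\tau n^2}$ different tuples $(B_1,\dots,B_r)$ arise. We take these tuples as our family. Property $(i)$ is \eqref{eq:step} for $j=r$.
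\end{proof}

It remains to find a rich digraph outside one of the $B_i$. Nenadov and Steger \cite{NS} combine containers with Ramsey's theorem in a similar way.

\begin{proof}[Proof of Lemma \ref{lem:descent}]
Choose $R'$ such that every colouring of the edges of $K_{R'}$ with $r+1$ colours has a monochromatic $K_R$. We may assume that $\xi'\le1$. Put $\alpha=\xi'/2^{R'+1}$ and $\xi=\alpha/r$, and take $\beta$ from Lemma \ref{lem:containers}. Given $S$, let $\cD(S)$ consist of all $(R,\xi)$-rich digraphs of the form $S\setminus B_i$, where $i\in[r]$ and $(B_1,\dots,B_r)$ belongs to the family from that lemma. Since $\tau n^2\ln n=n^{2-1/\mu}\ln^2n$, the bound on $|\cD(S)|$ holds.

By Lemma \ref{lem:containers}$(ii)$, it suffices to show that for every tuple in the family, some $S\setminus B_i$ is $(R,\xi)$-rich. Give an arc of $S$ colour $0$ if it lies in all of $B_1,\dots,B_r$. Otherwise give it a colour $i$ such that it does not lie in $B_i$. Every $R'$-chain of $S$ has a monochromatic $R$-chain as a subsequence.

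By Lemma \ref{lem:containers}$(i)$, there are at most $\alpha n^h$ $h$-chains of colour $0$. As $R\ge h$, at most $2^{R'}\alpha n^{R'}=\xi'n^{R'}/2$ of the $R'$-chains contain an $R$-chain of colour $0$. So at least $\xi'n^{R'}/2$ of them contain an $R$-chain of another colour. Each $R$-chain is a subsequence of at most $2^{R'}n^{R'-R}$ of the $R'$-chains. Hence some colour $i\in[r]$ has at least $\alpha n^R/r=\xi n^R$ $R$-chains, and all of them are chains of $S\setminus B_i$.
\end{proof}

\section{Concluding remarks and open problems}\label{sec:concluding}

Theorem \ref{thm:main} gives the exponent of the threshold bias, but not its order of magnitude. The loss comes from the number $L$ of amplification steps. It tends to infinity as $\theta$ approaches $1/m(H)$, and every step uses Ramsey's theorem. We believe that the upper bound is the truth, at least when no feedback arc set is a forest.

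\begin{conjecture}
If $m(H)>1$, then $t(n,H)=\Theta(n^{1/m(H)})$.
\end{conjecture}

\medskip
\noindent
{\bf Linear thresholds.}\\
By Theorem \ref{thm:main}, the threshold bias can be linear only if $H$ has a feedback arc set that is a forest. For directed cycles, OMaker reaches a linear bias in \cite{BKS} by building a very long path, while our argument uses configurations of bounded size.

\begin{problem}
Is $t(n,H)=\Theta(n)$ for every $H$ with $m(H)=1$?
\end{problem}

Our method does not address the leading constant of a linear threshold. In particular, the asymptotic value of $t(n,C_3)/n$ remains open.

\medskip
\noindent
{\bf Strict and monotone rules.}\\
Clemens and Liebenau \cite{CL} raise the question of how the three thresholds of an orientation game are related. For the $H$-creation game, Theorem \ref{thm:main} shows that they differ by a factor of at most $n^{o(1)}$.

\begin{problem}
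Is $t^+(n,H)=O(t(n,H))$ for every oriented graph $H$ with a directed cycle?
\end{problem}

\end{document}
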